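\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf A Wallman-type Representation Theorem for Higson Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It is proved in ZFC that the Higson compactification of every proper metric space is of Wallman type, and that this fails for some proper coarse space. This settles a question of \'Alvarez L\'opez and Candel. A Wallman-type compactification which comes from no normal base of zero-sets is also constructed.
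\end{abstract}

{\footnotesize {\em 2020 MSC:} primary 54D35, 51F30; secondary 54D80, 54E05, 54E35.}

\section*{Introduction}

Every normal base of closed subsets of a Tychonoff space determines a Hausdorff compactification, whose points are the ultrafilters of the base. Such compactifications are said to be of {\em Wallman type}. Frink \cite{F} raised the problem of which compactifications arise in this way. E.~F.~Steiner \cite{St} introduced the {\em regular Wallman}\/ compact spaces, which are Wallman-type compactifications of all their dense subspaces. Aarts \cite{Aa} and A.~K.~Steiner and E.~F.~Steiner \cite{SS2} solved Frink's problem positively for metrizable compactifications. In general the answer is negative. Solomon \cite{So} found a compact space which is not regular Wallman, and Ul'yanov \cite{U} showed that a discrete space of cardinality $\tau$ has a compactification which is not of Wallman type whenever $2^\tau\ge\aleph_2$. On the other hand, by the results of Bandt \cite{Ba} and Ul'yanov \cite{U}, the Continuum Hypothesis (CH) implies that all compactifications of separable spaces are of Wallman type. So, for a particular non-metrizable compactification, the problem is to find a normal base in ZFC.

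The basic compactification of coarse geometry is the Higson compactification $hX$ (see \cite{R}). \'Alvarez L\'opez and Candel \cite[p.~1692]{AC} asked whether it is always of Wallman type. They raised the question in the setting of proper coarse spaces, of which proper metric spaces are the principal case. For proper metric spaces, the answer is positive under CH by the results just quoted. In ZFC, Ortiz-Castillo, Tomita and Yamauchi \cite{OTY} obtained a positive answer for the spaces satisfying an additional condition. To our knowledge, this is the best earlier result.

Here both forms of the question are answered in ZFC. The Higson compactification of {\em every}\/ proper metric space is of Wallman type and is even regular Wallman (Corollary \ref{four}). For proper coarse spaces the answer is negative (Theorem \ref{coarse}). The positive answer is a case of our Main Theorem \ref{main}. That theorem also covers sublinear Higson compactifications, and the Smirnov and \v{C}ech--Stone compactifications of arbitrary metric spaces. For earlier work on the last two see Woods \cite{Wo}, Misra \cite{Mi} and van Mill \cite{vM}; we claim no priority for their special cases.

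The normal bases given by the Main Theorem consist of zero-sets, so they produce {\em z-compactifications}. The question whether every Wallman-type compactification is a z-compactification goes back, as far as we know, to \cite{SS1}, and we are not aware of an earlier answer. We show that the answer is negative (Theorem \ref{notz}).

The proof of the Main Theorem uses separated nets at geometrically decreasing scales, as in Christ's dyadic cubes \cite{Ch}. It also enlarges a set by absorbing nearby pieces of smaller scale, as Lang and Schlichenmaier do in \cite{LS}. Both counterexamples exploit the cardinal $\aleph_2$, whose role in this subject was discovered in \cite{Ba,U}. One of them selects convergent sequences by a diagonal argument in the manner of van Douwen \cite{vD}.

The following conventions are used throughout. Spaces are non-empty and Tychonoff, compactifications are Hausdorff, and equivalent compactifications are identified. If a compactification $cX$ is under discussion and $A\subseteq X$, then $\ov A$ is the closure of $A$ in $cX$. Other closures are denoted by $\cl$. A {\em ring}\/ is a family of sets closed under finite unions and finite intersections. In a metric space $(X,d)$, the open ball is denoted by $B(x,\e)$, and $d(x,\emptyset)=\infty$. A metric space is {\em proper}\/ if its closed bounded subsets are compact. We put $I=[0,1]$ and $\mathfrak c=2^{\aleph_0}$.

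\section{Preliminaries}

\begin{defi}[\cite{F,St,SS1}]
A {\em normal base}\/ on a space $X$ is a ring $\LL$ which is a base for the closed sets, contains $\emptyset$ and $X$, and has the following properties:

\smallskip
\noindent(N1) if $F\subseteq X$ is closed and $x\notin F$, then $x\in A\subseteq X\setminus F$ for some $A\in\LL$;

\noindent(N2) if $A,B\in\LL$ are disjoint, then there are $A',B'\in\LL$ with $A'\cup B'=X$ and $A\cap A'=B\cap B'=\emptyset$.
\smallskip

The ultrafilters of $\LL$ form a compactification $w(X,\LL)$ of $X$, with the closed base consisting of the sets $\{u\mid A\in u\}$, $A\in\LL$. A compactification of this form is of {\em Wallman type}. It is a {\em z-compactification}\/ if $\LL$ can be chosen to consist of zero-sets of $X$.

A set is {\em regular closed}\/ if it is the closure of an open set. A compact space is {\em regular Wallman}\/ if some ring of regular closed sets is a base for its closed sets.
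\end{defi}

The next criterion is standard (cf.\ \cite{St,PW}). We recall the argument.

\begin{fact}\label{crit}
Let $cX$ be a compactification of $X$ and $\LL$ be a ring of closed subsets of $X$. Then $\LL$ is a normal base with $w(X,\LL)=cX$ iff the following conditions hold:

\smallskip
\noindent{\rm(W1)} $\ov A\cap\ov B=\ov{A\cap B}$ for all $A,B\in\LL$;

\noindent{\rm(W2)} if $P,Q\subseteq X$ and $\ov P\cap\ov Q=\emptyset$, then $P\subseteq A$ and $\ov A\cap\ov Q=\emptyset$ for some $A\in\LL$.
\smallskip

\noindent Moreover, {\rm(W2)} is equivalent to

\smallskip
\noindent{\rm(W2$'$)} if $F,G$ are disjoint closed subsets of $cX$, then $F\subseteq\ov A\subseteq cX\setminus G$ for some $A\in\LL$.
\end{fact}

\begin{proof}
Since $\ov A\cap X=A$ for $A\in\LL$, (W2$'$) implies (W2). For the converse, apply (W2) to the traces on $X$ of open neighbourhoods of $F$ and $G$ with disjoint closures.

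In $w(X,\LL)$ we have $\ov A=\{u\mid A\in u\}$ for $A\in\LL$. This gives (W1) and, by compactness, (W2$'$).

Now assume (W1) and (W2$'$). Applying (W2$'$) to a point and a closed set, in both orders, we see that $\LL$ is a closed base satisfying (N1). Clearly $\emptyset,X\in\LL$. If $A,B\in\LL$ are disjoint, then $\ov A$ and $\ov B$ have disjoint open neighbourhoods $U$ and $V$, by (W1). Applying (W2$'$) to the pairs $(cX\setminus U,\ov A)$ and $(cX\setminus V,\ov B)$ gives (N2). Finally, (W1), (W2$'$) and compactness show that $z\mapsto\{A\in\LL\mid z\in\ov A\}$ is a bijection of $cX$ onto $w(X,\LL)$. It fixes $X$ and carries the closed base $\{\ov A\mid A\in\LL\}$ onto the defining closed base of $w(X,\LL)$.
\end{proof}

\begin{defi}[\cite{R,AC}]
A {\em coarse structure}\/ on a set $X$ is a family of subsets of $X\times X$, called {\em controlled}, which contains the diagonal $\Delta$ and all finite sets, and is closed under subsets, finite unions, inverses and compositions. A set $B\subseteq X$ is {\em bounded}\/ if $B\times B$ is controlled. A {\em proper coarse space}\/ is a locally compact space with a coarse structure such that some neighbourhood of $\Delta$ is controlled and all bounded sets have compact closures. A pseudometric $\rho$ {\em induces}\/ the coarse structure consisting of the sets on which $\rho$ is bounded.

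A bounded continuous real function $f$ on a proper coarse space $X$ is a {\em Higson function}\/ if, for every controlled $E$ and every $\e>0$, there is a compact $K\subseteq X$ such that $|f(x)-f(y)|<\e$ for all $(x,y)\in E\setminus(K\times K)$. The {\em Higson compactification}\/ $hX$ is the compactification over which exactly the Higson functions extend continuously.
\end{defi}

Thus two subsets of $X$ have disjoint closures in $hX$ iff some Higson function equals $0$ on one of them and $1$ on the other. On a proper metric space, a bounded continuous $f$ is a Higson function iff $\operatorname{diam}f(B(x,R))\to0$ as $x\to\infty$, for every $R>0$.

We will use Smirnov's Theorem (see \cite{NW,E}): for every Efremovi\v c proximity inducing the topology of $X$, there is a unique compactification in which two subsets of $X$ have disjoint closures iff they are far. We also need two classical properties of a cube $I^\kappa$ (see \cite{E}). Every disjoint family of its non-empty open subsets is countable, and every continuous real function on it depends on countably many coordinates. The last preliminary fact is the simplest case of the free set theorem.

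\begin{fact}\label{free}
If $F_\alpha$, $\alpha<\omega_2$, are countable subsets of $\omega_2$, then there are $\alpha\ne\beta$ with $\alpha\notin F_\beta$ and $\beta\notin F_\alpha$.
\end{fact}

\begin{proof}
Take $\beta\in\omega_2\setminus(\omega_1\cup\bigcup_{\gamma<\omega_1}F_\gamma)$ and then $\alpha\in\omega_1\setminus F_\beta$.
\end{proof}

\section{The Representation Theorem}

We first describe a class of proximities which contains all the metric examples named in the Introduction.

\begin{defi}
A {\em gauge}\/ on a metric space $(X,d)$ is a 1-Lipschitz function $r:X\to(0,\infty)$. A {\em gauge family}\/ is a non-empty set $\Sigma$ of gauges such that $\min(r,r')\in\Sigma$ and $r/2\in\Sigma$ whenever $r,r'\in\Sigma$. For $A,B\subseteq X$ put
$$m_{A,B}(x)=\max\{d(x,A),d(x,B)\}.$$
The sets $A$ and $B$ are {\em $\Sigma$-far}\/ if $m_{A,B}\ge r$ for some $r\in\Sigma$.
\end{defi}

\begin{fact}\label{far}
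The sets $A$ and $B$ are $\Sigma$-far iff there is $r\in\Sigma$ such that $d(a,B)\ge r(a)$ for every $a\in A$.
\end{fact}

\begin{proof}
Necessity is clear. Conversely, let $r$ be as stated and suppose that $m_{A,B}(x)<r(x)/4$ for some $x$. Choose $a\in A$ and $b\in B$ in $B(x,r(x)/4)$. Then $d(a,b)<r(x)/2<r(a)$, a contradiction. Hence $m_{A,B}\ge r/4$.
\end{proof}

\begin{pro}
For every gauge family $\Sigma$ on $X$, there is a unique compactification $c_\Sigma X$ in which two subsets of $X$ have disjoint closures iff they are $\Sigma$-far.
\end{pro}

\begin{proof}
We check the hypotheses of Smirnov's Theorem. The relation is symmetric, far sets are disjoint, and $\emptyset$ is far from every set. Since $\Sigma$ is closed under minima, $A\cup A'$ is far from $B$ iff both $A$ and $A'$ are. Since $\Sigma$ is closed under halving, Fact \ref{far} shows that $\{x\}$ is far from $B$ iff $d(x,B)>0$. Finally, let $m_{A,B}\ge r\in\Sigma$ and put $C=\{x\mid d(x,A)<r(x)\}$. By Fact \ref{far}, $C$ is far from $B$ and $X\setminus C$ is far from $A$.
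\end{proof}

\begin{exa}\label{exs}
Below, $A$ and $B$ are non-empty and $m=m_{A,B}$. Note that $m$ is 1-Lipschitz.

\smallskip
(a) Let $X$ be proper and let $\Sigma$ consist of all gauges $r$ tending to infinity, i.e.\ such that $\{x\mid r(x)<R\}$ is bounded for every $R$. Then $c_\Sigma X=hX$ (cf.\ \cite{DKU}).

Indeed, let a Higson function $f$ be $0$ on $A$ and $1$ on $B$. Then $m>0$ by continuity. If $m(x)<R$, then $\operatorname{diam}f(B(x,R))\ge1$, and this happens only on a bounded set. So $m\in\Sigma$, and $A$, $B$ are $\Sigma$-far. Conversely, let $m\ge r\in\Sigma$. The function
$$f(x)=\frac{d(x,A)}{d(x,A)+d(x,B)}$$
satisfies $|f(x)-f(y)|\le d(x,y)/m(x)$. So it is a Higson function, equal to $0$ on $A$ and to $1$ on $B$.

\smallskip
(b) Let $X$ be proper, $x_0\in X$, $\|x\|=d(x,x_0)$, and $\Sigma=\{c(1+\|\cdot\|)\mid 0<c\le1\}$. Then $c_\Sigma X$ is the sublinear Higson compactification $h_LX$ of Dranishnikov and Smith.

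Indeed, by \cite[Lemma 2.3]{DS}, the closures of $A$ and $B$ have no common point in $h_LX\setminus X$ iff there are $c,R>0$ such that $m(x)\ge c\|x\|$ whenever $\|x\|\ge R$. They have no common point in $X$ iff $m>0$. Since closed balls are compact, these two conditions together say that $A$ and $B$ are $\Sigma$-far.

\smallskip
(c) If $\Sigma$ consists of the positive constants, then $A$ and $B$ are $\Sigma$-far iff $d(A,B)>0$. So $c_\Sigma X$ is the Smirnov (or Samuel) compactification $uX$.

\smallskip
(d) If $\Sigma$ consists of all gauges, then $A$ and $B$ are $\Sigma$-far iff $\cl_XA\cap\cl_XB=\emptyset$. Since $X$ is normal, $c_\Sigma X=\beta X$.
\end{exa}

\begin{theorem}[Main Theorem]\label{main}
Let $\Sigma$ be a gauge family on a metric space $X$. Then there is a normal base $\LL$ on $X$, consisting of regular closed sets, such that $w(X,\LL)=c_\Sigma X$. Moreover, $c_\Sigma X$ is a z-compactification of $X$ and a regular Wallman space.
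\end{theorem}

Section 3 contains the proof. Together with Example \ref{exs}, the theorem gives the following result, whose part (a) answers the question of \cite{AC} for proper metric spaces.

\begin{cor}\label{four}
Each of the following compactifications is of Wallman type, is a z-compactification, and is regular Wallman:

\smallskip
\noindent{\rm(a)} $hX$, for every proper metric space $X$;

\noindent{\rm(b)} $h_LX$, for every proper metric space $X$;

\noindent{\rm(c)} $uX$, for every metric space $X$;

\noindent{\rm(d)} $\beta X$, for every metrizable space $X$.
\end{cor}

For compact $X$ we recover the known fact that compact metrizable spaces are regular Wallman \cite{SS2}. For the Wallman-type conclusion in (a), only the coarse structure needs to be metrizable.

\begin{cor}\label{pseudo}
Let $X$ be a proper coarse space whose coarse structure is induced by a pseudometric $\rho$, not necessarily continuous. Then $hX$ is of Wallman type.
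\end{cor}

\begin{proof}
The $\rho$-balls have compact closures, so $X$ is $\sigma$-compact and hence paracompact. Choose $R>0$ such that $X$ is covered by open sets of $\rho$-diameter less than $R$. Let $Y\subseteq X$ be a maximal set whose distinct points are at $\rho$-distance at least $R$. Then $Y$ is closed and discrete in $X$, and its bounded subsets are finite. So $(Y,\rho)$ is a proper metric space, and the inclusion $Y\to X$ is a continuous coarse equivalence.

A coarse equivalence induces a homeomorphism of the Higson remainders \cite[2.41, 2.42]{R}. Hence the extension $hY\to hX$ of the inclusion is an embedding, and $hY=\ov Y\supseteq hX\setminus X$. By Corollary \ref{four}(a), $hY=w(Y,\LL_Y)$ for some normal base $\LL_Y$.

Write $A^*=\ov A\setminus X$. Let $\LL$ consist of the closed sets $A\subseteq X$ which contain some $A_0\in\LL_Y$ with $A_0^*=A^*$. Clearly $\LL$ is closed under finite unions. If $A_0$ and $B_0$ are such sets for $A,B\in\LL$, then
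$$(A\cap B)^*\subseteq A^*\cap B^*=A_0^*\cap B_0^*=(A_0\cap B_0)^*\subseteq(A\cap B)^*.$$
Thus $\LL$ is a ring satisfying (W1). Let $\ov P\cap\ov Q=\emptyset$. By (W2$'$) for $\LL_Y$, there is $A_0\in\LL_Y$ whose closure contains $\ov P\cap\ov Y$ and misses $\ov Q$. Then $A_0\cup\cl_XP$ belongs to $\LL$ and witnesses (W2).
\end{proof}

The next two theorems, proved in Section 4, mark the limits of these results. The first shows that the pseudometric cannot be dropped from Corollary \ref{pseudo}, and so answers the general form of the question of \cite{AC}.

\begin{theorem}\label{coarse}
There is a proper coarse structure on the discrete space of cardinality $\aleph_2$ whose Higson compactification is not of Wallman type.
\end{theorem}

\begin{theorem}\label{notz}
There is a Wallman-type compactification which is not a z-compactification.
\end{theorem}

\section{The Proof of the Main Theorem}

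The plan is as follows. At every scale we fix a map which rounds the points of $X$ to a net. We then consider the sets which contain a small ball around the rounded image of each nearby point. Two such sets passing near the same point must both contain its rounded image, and this gives (W1). The main step is Lemma \ref{hull}, which says that repeated rounding, with the scales taken in any order, cannot carry a point far. This gives (W2).

Throughout the section, $(X,d)$ and $\Sigma$ are fixed.

\begin{nota}
For $n\in\mathbb Z$ put $\e_n=10^{-n}$. Choose a maximal set $S_n\subseteq X$ whose distinct points are at distance at least $\e_n$. Every $x\in X$ is at distance less than $\e_n$ from some point of $S_n$, and at distance less than $\e_n/2$ from at most one. So we can fix maps $p_n:X\to S_n$ such that
\begin{gather}
d(x,p_n(x))<\e_n\quad\text{for all }x\in X,\label{p1}\\
p_n(x)=s\quad\text{whenever }s\in S_n\text{ and }d(x,s)<\e_n/2.\label{p2}
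\end{gather}
\end{nota}

\begin{defi}
Let $r$ be a gauge. A set $A\subseteq X$ is {\em $r$-saturated}\/ if, for all $x\in X$ and $n\in\mathbb Z$,
$$\e_n\le r(x)\ \text{ and }\ d(x,A)<\e_{n+1}\quad\text{imply}\quad B(p_n(x),\e_{n+1})\subseteq A.$$
We denote by $\LL_\Sigma$ the family of all closed subsets of $X$ which are $r$-saturated for some $r\in\Sigma$.
\end{defi}

\begin{fact}\label{sat}
Unions, intersections and closures in $X$ of $r$-saturated sets are $r$-saturated. An $r$-saturated set is $r'$-saturated for every gauge $r'\le r$.
\end{fact}

\begin{proof}
If $d(x,\bigcup_iA_i)<\e_{n+1}$, then $d(x,A_i)<\e_{n+1}$ for some $i$. If $d(x,\bigcap_iA_i)<\e_{n+1}$, then this holds for all $i$. Also $d(x,\cl A)=d(x,A)$. The last assertion is immediate.
\end{proof}

\begin{pro}\label{ring}
$\LL_\Sigma$ is a ring of regular closed subsets of $X$.
\end{pro}

\begin{proof}
It is a ring by Fact \ref{sat}, because $\Sigma$ is closed under minima. Let $A$ be closed and $r$-saturated, and let $x\in A$. For all large $n$ we have $\e_n\le r(x)$, so $p_n(x)$ is an interior point of $A$. By (\ref{p1}), these points converge to $x$.
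\end{proof}

\begin{lm}\label{trans}
Let $A$ and $B$ be $r$-saturated. If $d(x,A)<r(x)/100$ and $d(x,B)<r(x)/100$, then $d(x,A\cap B)<r(x)$.
\end{lm}

\begin{proof}
Choose $n\in\mathbb Z$ with $\e_n\le r(x)<\e_{n-1}$. Then $r(x)/100<\e_{n+1}$, so $p_n(x)\in A\cap B$. Now use (\ref{p1}).
\end{proof}

\begin{lm}\label{hull}
Let $r$ be a gauge and $P\subseteq X$. Then there is an $r$-saturated set $H$ such that
$$P\subseteq H\subseteq\bigcup_{a\in P}B(a,3r(a)).$$
\end{lm}

\begin{proof}
Call a pair $(a,b)$ of points a {\em step of level $n$ with witness $x$}\/ if
$$\e_n\le r(x),\qquad d(a,x)<\e_{n+1},\qquad d(p_n(x),b)<\e_{n+1}.$$
A {\em chain}\/ is a sequence $a_0,\dots,a_k$, where $k\ge0$, in which each pair $(a_{j-1},a_j)$ is a step with a specified level and witness. Let $H$ be the set of last points of the chains starting in $P$. Then $P\subseteq H$, and $H$ is $r$-saturated because a step starting in $H$ ends in $H$.

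We claim that, for every $n\in\mathbb Z$,
\begin{equation}\label{chain}
d(a_0,a_k)<2\e_n\quad\text{if all steps of the chain have level at least }n.
\end{equation}
We use induction on $k$, for all $n$ at once. The case $k=0$ is trivial. Let $k\ge1$. We may assume that $n$ is the least level which occurs. Let $j_1<\dots<j_q$ be the indices of the steps of level $n$, and let $x_1,\dots,x_q$ be their witnesses. Removing these steps splits the chain into shorter chains with all levels at least $n+1$. By the inductive hypothesis, the end points of each of these chains are at distance less than $2\e_{n+1}$.

Put $s=p_n(x_1)$. If $l<q$ and $p_n(x_l)=s$, then
\begin{align*}
d(s,x_{l+1})&\le d(s,a_{j_l})+d(a_{j_l},a_{j_{l+1}-1})+d(a_{j_{l+1}-1},x_{l+1})\\
&<\e_{n+1}+2\e_{n+1}+\e_{n+1}<\e_n/2,
\end{align*}
and (\ref{p2}) gives $p_n(x_{l+1})=s$. Hence all the witnesses $x_l$ are rounded to the same point $s$. It follows that
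\begin{equation}\label{three}
d(a_0,x_1)<3\e_{n+1},\qquad d(x_1,s)<\e_n,\qquad d(s,a_k)<3\e_{n+1}.
\end{equation}
The sum of these bounds is less than $2\e_n$, which proves (\ref{chain}).

Now take any chain with $k\ge1$, and let $n$ and $x_1$ be as above. By (\ref{three}),
$$\e_n\le r(x_1)\le r(a_0)+\tfrac3{10}\e_n,$$
so $\e_n\le\frac{10}7r(a_0)$. By (\ref{chain}), $d(a_0,a_k)<3r(a_0)$. This inequality is trivial for $k=0$, so the required inclusion holds.
\end{proof}

\begin{pro}\label{w1}
$\LL_\Sigma$ satisfies {\rm(W1)} in $c_\Sigma X$.
\end{pro}

\begin{proof}
Let $A,B\in\LL_\Sigma$, and suppose that $z\in\ov A\cap\ov B$ but $z\notin\ov{A\cap B}$. Choose an open neighbourhood $W$ of $z$ in $c_\Sigma X$ whose closure misses $\ov{A\cap B}$. Put $P=A\cap W$. Then $z\in\ov P$, and $P$ is $\Sigma$-far from $A\cap B$.

By Facts \ref{far} and \ref{sat}, there is $r\in\Sigma$ such that $A$ and $B$ are $r$-saturated and $d(x,A\cap B)\ge r(x)$ for all $x\in P$. Since $P\subseteq A$, Lemma \ref{trans} gives
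$$d(x,B)\ge r(x)/100\ge 2^{-7}r(x)\quad\text{for all }x\in P.$$
So $P$ is $\Sigma$-far from $B$. This contradicts $z\in\ov P\cap\ov B$.
\end{proof}

\begin{pro}\label{w2}
$\LL_\Sigma$ satisfies {\rm(W2)} in $c_\Sigma X$.
\end{pro}

\begin{proof}
Let $\ov P\cap\ov Q=\emptyset$. Choose $r\in\Sigma$ with $d(a,Q)\ge r(a)$ for all $a\in P$. Let $H$ be given by Lemma \ref{hull} for $P$ and the gauge $r/8$. Then $A=\cl_XH$ belongs to $\LL_\Sigma$ and contains $P$.

For $x\in H$ there is $a\in P$ with $d(a,x)<\frac38r(a)$. Then $d(x,Q)>\frac58r(a)$ and $r(x)<\frac{11}8r(a)$, so $d(x,Q)\ge r(x)/4$. By Fact \ref{far}, $H$ is $\Sigma$-far from $Q$. Thus $\ov A=\ov H$ misses $\ov Q$.
\end{proof}

By Fact \ref{crit} and Propositions \ref{ring}, \ref{w1} and \ref{w2}, $\LL_\Sigma$ is a normal base of regular closed sets, and $w(X,\LL_\Sigma)=c_\Sigma X$. Its members are zero-sets, since $X$ is metrizable. Their closures are regular closed in $c_\Sigma X$, since $X$ is dense. By (W1) and (W2$'$), these closures form a ring and a closed base. Hence $c_\Sigma X$ is regular Wallman, and Theorem \ref{main} is proved.

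\section{The Two Counterexamples}

In this section $Y=I^{\omega_2}$, the symbol $\cl$ without a subscript means closure in $Y$, and $\supp y=\{\alpha\mid y(\alpha)\ne0\}$. A {\em cylinder}\/ is a set of the form $\{y\in Y\mid y|F=z\}$, where $F\subseteq\omega_2$ is countable and $z\in I^F$.

Let $D$ be the set of points of $Y$ with finite support and rational coordinates. It is dense in $Y$ and has cardinality $\aleph_2$. We say that a countably infinite set $M$ {\em converges}\/ to $y$ if every neighbourhood of $y$ contains all but finitely many points of $M$.

Both proofs find two members $A$, $B$ of a supposed normal base such that $A\setminus B$ and $B\setminus A$ approach a common point which $A\cap B$ does not approach. For Theorem \ref{coarse} we need two lemmas.

\begin{lm}\label{cross}
For every $\alpha<\omega_2$, let $A_\alpha$ be a set such that
$$\{y\in D\mid y(\alpha)\le1/3\}\subseteq A_\alpha\subseteq\{y\in D\mid y(\alpha)<2/3\}.$$
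Then there are $\alpha\ne\beta$ such that $\cl(A_\alpha\setminus A_\beta)\cap\cl(A_\beta\setminus A_\alpha)$ contains a cylinder.
\end{lm}

\begin{proof}
Put $U'_\alpha=Y\setminus\cl(D\setminus A_\alpha)$ and $V'_\alpha=Y\setminus\cl U'_\alpha$. These sets are open and their union is dense. The first contains $\{y\mid y(\alpha)<1/3\}$, and the second contains $\{y\mid y(\alpha)>2/3\}$.

Take a maximal disjoint family of non-empty basic open sets, each lying in $U'_\alpha$ or in $V'_\alpha$. It is countable and has dense union. Let $U_\alpha$ be the union of $\{y\mid y(\alpha)<1/3\}$ and the members lying in $U'_\alpha$. Let $V_\alpha$ be the union of $\{y\mid y(\alpha)>2/3\}$ and the members lying in $V'_\alpha$. Then $U_\alpha\cup V_\alpha$ is open and dense, both sets depend only on a countable set $F_\alpha$ of coordinates, and
\begin{equation}\label{uv}
D\cap U_\alpha\subseteq A_\alpha,\qquad V_\alpha\subseteq\cl(D\setminus A_\alpha).
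\end{equation}

Choose $\alpha,\beta$ by Fact \ref{free}. Let $\gamma\in\{\alpha,\beta\}$ and let $J\subseteq I$ be a non-empty open interval with rational end points. The projection of $(U_\gamma\cup V_\gamma)\cap\{y\mid y(\gamma)\in J\}$ to $I^{\omega_2\setminus\{\alpha,\beta\}}$ is open and dense. By the Baire Category Theorem, some point $w$ lies in all of these countably many projections. Let $y(s,t)\in Y$ be the extension of $w$ with $\alpha$-th coordinate $s$ and $\beta$-th coordinate $t$.

Since $\beta\notin F_\alpha$, the sets $\{s\mid y(s,t)\in U_\alpha\}$ and $\{s\mid y(s,t)\in V_\alpha\}$ do not depend on $t$. They are non-empty, and their union is dense in $I$ by the choice of $w$. As $I$ is connected, their closures have a common point $s_0$. In the same way, the sets $\{t\mid y(s,t)\in U_\beta\}$ and $\{t\mid y(s,t)\in V_\beta\}$ do not depend on $s$, and their closures have a common point $t_0$. Hence
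$$y(s_0,t_0)\in\cl(U_\alpha\cap V_\beta)\cap\cl(U_\beta\cap V_\alpha).$$
The set on the right depends only on the coordinates in $F_\alpha\cup F_\beta$, so it contains a cylinder.

By (\ref{uv}), each non-empty open subset of $U_\alpha\cap V_\beta$ contains a point of $D\setminus A_\beta$, and this point belongs to $A_\alpha$. So $\cl(U_\alpha\cap V_\beta)\subseteq\cl(A_\alpha\setminus A_\beta)$. The same holds with $\alpha$ and $\beta$ interchanged.
\end{proof}

\begin{lm}\label{ad}
There is a family $\MM$ of countably infinite subsets of $D$ such that:

\smallskip
\noindent{\rm(a)} every $M\in\MM$ converges in $Y$, and distinct members of $\MM$ have finite intersection;

\noindent{\rm(b)} if $P,Q\subseteq D$ are disjoint and $\cl P\cap\cl Q$ contains a cylinder, then there is $M\in\MM$ such that $M\subseteq P\cup Q$ and both $M\cap P$ and $M\cap Q$ are infinite.
\end{lm}

\begin{proof}
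Consider triples $(\delta,S,T)$, where $\delta<\omega_2$ is a non-zero limit ordinal and $S,T$ are disjoint countable sets of points of $D$ with supports in $\delta$. Call such a triple {\em rich}\/ if $\cl S\cap\cl T$ contains at least $\mathfrak c$ points whose support is a cofinal subset of $\delta$.

For a fixed $\delta$ there are at most $\aleph_1^{\aleph_0}=\mathfrak c$ rich triples. By transfinite recursion we can therefore assign to them pairwise distinct points $y_{\delta,S,T}\in\cl S\cap\cl T$ with supports cofinal in $\delta$. Points assigned for different $\delta$ are distinct as well. None of these points lies in $D$.

The set $\cl(S\cup T)$ lies in a face of $Y$ with countably many coordinates, so it is metrizable. Hence there is a set $M_{\delta,S,T}\subseteq S\cup T$ which converges to $y_{\delta,S,T}$ and meets both $S$ and $T$ in infinite sets. Let $\MM$ consist of these sets. Since their limits are distinct, (a) holds.

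For (b), let $\{y\mid y|F=z\}\subseteq\cl P\cap\cl Q$, with $F$ countable. Put $G_0=F$. Given a countable $G_k\subseteq\omega_2$, choose countable sets $S_k\subseteq P$ and $T_k\subseteq Q$ whose projections to $I^{G_k}$ are dense in the projections of $P$ and $Q$, respectively. Choose $\gamma_k<\omega_2$ greater than all elements of $G_k$. Let $G_{k+1}$ be the union of $G_k$, $\{\gamma_k\}$ and the supports of the points of $S_k\cup T_k$. Put
$$G=\bigcup_kG_k,\qquad S=\bigcup_kS_k,\qquad T=\bigcup_kT_k,\qquad\delta=\sup_k\gamma_k.$$

Let $y|F=z$ and $\supp y\subseteq G$. Since $y\in\cl P$, for every $k$ the point $y|G_k$ lies in the closure of the projection of $S_k$. Also, $y$ and all points of $S$ vanish outside $G$. Hence $y\in\cl S$, and likewise $y\in\cl T$. There are $\mathfrak c$ such points $y$ with $y(\gamma_k)>0$ for all $k$. So $(\delta,S,T)$ is rich, and $M_{\delta,S,T}$ is as required.
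\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
Give $D$ the discrete topology, and let $\MM$ be as in Lemma \ref{ad}. Declare $E\subseteq D\times D$ controlled if:

\smallskip
\noindent(E1) every point of $D$ occurs in only finitely many pairs from $E$;

\noindent(E2) there is a finite $\MM_0\subseteq\MM$ such that all but finitely many pairs from $E$ lie in $\Delta\cup\bigcup_{M\in\MM_0}(M\times M)$.
\smallskip

\noindent The only axiom of a coarse structure which needs comment is (E2) for a composition. Let $(x,y)\in E$ and $(y,z)\in E'$, and take one finite $\MM_0$ serving for both $E$ and $E'$. Only finitely many points $y$ occur in an exceptional pair or lie in two distinct members of $\MM_0$. By (E1), they give finitely many pairs $(x,z)$. Every other pair $(x,z)$ lies in $\Delta$ or in $M\times M$ for some $M\in\MM_0$. The bounded sets are exactly the finite ones, so $D$ is a proper coarse space.

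Let $f:D\to\mathbb R$ be bounded and have a limit along every $M\in\MM$. Then $f$ is a Higson function. Indeed, given $E$, $\MM_0$ and $\e$, choose a finite $K$ such that $\operatorname{diam}f(M\setminus K)<\e$ for all $M\in\MM_0$. By (E1) and (E2), $|f(x)-f(y)|<\e$ for all but finitely many $(x,y)\in E$. In view of Lemma \ref{ad}(a), the coordinate functions and the characteristic functions of the members of $\MM$ are Higson functions.

Suppose that a ring $\LL$ satisfies (W1) and (W2) in $hD$. The sets $\{y\in D\mid y(\alpha)\le1/3\}$ and $\{y\in D\mid y(\alpha)\ge2/3\}$ have disjoint closures in $hD$. So (W2) gives sets $A_\alpha\in\LL$ as in Lemma \ref{cross}. By Lemmas \ref{cross} and \ref{ad}(b), there are $\alpha\neq\beta$ and $M\in\MM$ such that $M\cap A_\alpha$ and $M\cap A_\beta$ are infinite and disjoint.

The graph of a bijection between these two sets is infinite and controlled. Hence no Higson function is $0$ on one of them and $1$ on the other, and their closures have a common point
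$$z\in\ov{A_\alpha}\cap\ov{A_\beta}\cap\ov M.$$
But the characteristic function of $M$ is a Higson function vanishing on $A_\alpha\cap A_\beta$. So $z\notin\ov{A_\alpha\cap A_\beta}$, contrary to (W1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{notz}]
Let $\mathcal C$ be the set of all subspaces of $Y$ homeomorphic to $\omega+1$, and let $y_C$ be the non-isolated point of $C\in\mathcal C$. Put $\Lambda=\mathcal C\times\omega_1$. Let $L=\Lambda\cup\{\infty\}$, where the points of $\Lambda$ are isolated and the neighbourhoods of $\infty$ are the co-countable sets containing it. For $\lambda=(C,\xi)\in\Lambda$ put $Z_\lambda=C\times\{\lambda\}$ and $z_\lambda=(y_C,\lambda)$. Define
$$Z=(Y\times\{\infty\})\cup\bigcup_{\lambda\in\Lambda}Z_\lambda,\qquad X=Z\setminus\{z_\lambda\mid\lambda\in\Lambda\}.$$
The space $Z$ is closed in the regular Lindel\"of space $Y\times L$, so it is normal. Each $Z_\lambda$ is compact and open in $Z$, and hence clopen in $\beta Z$. Since $X$ is dense in $Z$, $cX=\beta Z$ is a compactification of $X$.

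\smallskip
{\em The compactification $cX$ is of Wallman type.} Let $\RR$ be the ring of all closed sets $F\subseteq Z$ such that $F\cap Z_\lambda$ is open in $Z_\lambda$ for every $\lambda$. Put $\LL=\{F\cap X\mid F\in\RR\}$. For $F\in\RR$, the set $F\cap X$ is dense in $F$. Since $Z$ is normal, taking closures in $\beta Z$ preserves finite intersections of closed subsets of $Z$. This gives (W1).

Let $P,Q\subseteq X$ and $\ov P\cap\ov Q=\emptyset$. Choose a closed neighbourhood $N$ of $\ov P$ in $\beta Z$ which misses $\ov Q$. Each $Z_\lambda$ is compact and zero-dimensional, so it has a clopen subset $F_\lambda$ with $\ov P\cap Z_\lambda\subseteq F_\lambda\subseteq N$. The set
$$F=(N\cap Z)\setminus\bigcup_{\lambda\in\Lambda}(Z_\lambda\setminus F_\lambda)$$
belongs to $\RR$, and $P\subseteq F\subseteq N$. So $F\cap X$ witnesses (W2).

\smallskip
{\em It is not a z-compactification.} Suppose that some ring of zero-sets of $X$ satisfies (W1) and (W2). The functions $\pi_\alpha(y,l)=y(\alpha)$ extend over $\beta Z$. So, for every $\alpha<\omega_2$, the ring contains a set $A_\alpha=f_\alpha^{-1}(0)$, with $f_\alpha$ continuous on $X$, such that
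$$\{x\in X\mid\pi_\alpha(x)\le1/3\}\subseteq A_\alpha\subseteq\{x\in X\mid\pi_\alpha(x)<2/3\}.$$
The function $g_\alpha(y)=f_\alpha(y,\infty)$ on $Y$ depends on a countable set $F_\alpha$ of coordinates. Choose $\alpha,\beta$ by Fact \ref{free}. Let $y(s,t)\in Y$ have $\alpha$-th coordinate $s$, $\beta$-th coordinate $t$, and all other coordinates $0$.

The value $g_\alpha(y(s,t))$ depends only on $s$; let $s_0$ be the largest $s$ for which it vanishes. The value $g_\beta(y(s,t))$ depends only on $t$; let $t_0$ be the largest $t$ for which it vanishes. Then $s_0,t_0<2/3$. For $n\ge3$ put
$$a_n=y(s_0,t_0+1/n),\qquad b_n=y(s_0+1/n,t_0).$$
We have
$$g_\alpha(a_n)=0\ne g_\beta(a_n),\qquad g_\beta(b_n)=0\ne g_\alpha(b_n).$$
The points $a_n$, $b_n$ and their limit $y(s_0,t_0)$ form a set $C\in\mathcal C$.

Let $v\in C\setminus\{y_C\}$ and $\gamma\in\{\alpha,\beta\}$. Continuity of $f_\gamma$ at $(v,\infty)$ implies that $f_\gamma(v,(C,\xi))=g_\gamma(v)$ for all but countably many $\xi<\omega_1$. Choose $\xi$ for which this holds for all such $v$ and $\gamma$, and put $\lambda=(C,\xi)$. Then
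$$A_\alpha\cap Z_\lambda=\{(a_n,\lambda)\mid n\ge3\},\qquad A_\beta\cap Z_\lambda=\{(b_n,\lambda)\mid n\ge3\}.$$
So $z_\lambda\in\ov{A_\alpha}\cap\ov{A_\beta}$, while the neighbourhood $Z_\lambda$ of $z_\lambda$ misses $A_\alpha\cap A_\beta$. This contradicts (W1).
\end{proof}

\begin{rem}
The space in Theorem \ref{coarse} is not separable. By the results of \cite{Ba,U} quoted in the Introduction, no separable example exists under CH. We do not decide whether the negation of CH yields one.
\end{rem}

\end{document}
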